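# The optimal function class for higher-order trace formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we determine the functions $f$ whose $n$-th operator Taylor remainder is trace class for all perturbations in the Schatten class $S^n$. The answer is an explicit chaining condition on the scalar Taylor remainders of $f$. The higher-order trace formula holds on this entire class, in every semifinite von Neumann algebra, and for all perturbations in $L_n$, bounded or not. If $f^{(n)}$ is merely bounded, the remainder belongs to weak $L_1$.

## 1. Introduction

Let $(M,\tau)$ be a semifinite von Neumann algebra and write $L_p=L_p(M,\tau)$. Let $\mu(u;x)$ be the singular value function of $x$, and put $\|x\|_{1,\infty}=\sup_u u\,\mu(u;x)$. Fix $n\ge2$.

A *pair* $(a,b)$ consists of a self-adjoint $a$ affiliated with $M$ and a self-adjoint $b\in L_n$. So that $a+b$ is defined, we assume that $a$ is $\tau$-measurable or that $b$ is bounded.

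Write $f\in C_b^k$ if $f\in C^k(\mathbb R)$ and $f',\dots,f^{(k)}$ are bounded. We take $f$ real, since real and imaginary parts can be treated separately. For $f\in C_b^{n-1}$ the Taylor remainder is

$$R_n(f,a,b)=f(a+b)-f(a)-\sum_{k=1}^{n-1}T^{a,\dots,a}_{f^{[k]}}(b,\dots,b).$$

Here $f^{[k]}$ is the divided difference and $T$ is the multiple operator integral. For $b\in L_n\cap L_{n^2}$, and in particular for $b\in S^n$, the $k$-th summand is $\frac1{k!}\frac{d^k}{dt^k}f(a+tb)|_{t=0}$ [CCGP]. The trace formula of order $n$ is

$$\tau(R_n(f,a,b))=\int_{\mathbb R}f^{(n)}(t)\,\eta_{a,b}(t)\,dt.\tag{1}$$

### Previous results

For $n=1$, Peller [Pe16] proved that the Lifshitz–Krein formula holds for all trace class perturbations exactly when $f$ is operator Lipschitz. For $n\ge2$ the following was known.

* Koplienko ($n=2$) and Potapov, Skripka and Sukochev [PSS] (all $n$) proved (1) for bounded $b\in L_n$ and sufficiently smooth $f$. For Schatten classes it extends to the Besov class $B^n_{\infty1}$ [Pe05, AP11].
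* Chattopadhyay, Coine, Giri and Pradhan [CCGP] obtained the largest class so far. For Schatten classes they require $f^{[n]}$ to lie in the integral projective tensor product $\mathfrak A_n$ of bounded Borel functions. For general $M$ they treat a subclass, with $b\in L_n\cap L_{n^2}$. They record the determination of the optimal class as open for all $n\ge2$.
* Boundedness and continuity of $f^{(n)}$ do not imply $R_n\in S^1$ [CLPST, PSST]. The description in [CLPST] of the Schur multipliers $S^2\times S^2\to S^1$ is the matrix version of the case $n=2$ of (a)⇔(b) below.
* The weak $L_1$ estimate is known for $n=1$ [CPSZ]. For $n\ge2$ it is the subject of Problem 1 in [CSZ], where it is proved for $|t|t^{n-1}$ and smooth modifications of this function. Sharp $S^p$ bounds for $p>1$ are in [CR].

### New results

For $t\ne s$, put

$$c_s(t)=\frac{f(t)-\sum_{j<n}f^{(j)}(s)(t-s)^j/j!}{(t-s)^n}=f^{[n]}(t,s,\dots,s).$$

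A *scheme* on a finite interval of integers is a sequence $z_0,z_1,\dots$ of maps into the open upper half-plane, such that $z_j$ is constant on each cell of a partition into fewer than $2^{2^j}$ intervals. For a finite real sequence $c=(c_k)$, define

$$\Gamma(c)=\inf_{\text{schemes}}\ \max_k\ \sum_{j\ge0}2^j\,\frac{|c_k-z_j(k)|^2}{\operatorname{Im}z_j(k)}.$$

This is a relative of Talagrand's $\gamma_1$ functional [Ta]. Let

$$\Gamma_n(f)=\sup\Big\{\Gamma\big((c_s(t_k))_{|k|\le N}\big):\ s\in\mathbb R,\ N\in\mathbb N,\ 2^k\le|t_k-s|<2^{k+1}\Big\}.$$

Finally, let $\|\cdot\|_{\mathfrak M}$ denote the Schur multiplier norm, and put

$$\Phi(x,s,y)=f^{[n]}(x,s,\dots,s,y),\qquad [f]_n=\sup_s\big\|(\Phi(x,s,y))_{x,y\ne s}\big\|_{\mathfrak M}.$$

By the standard description of operator Lipschitz functions [AP16], $[f]_n<\infty$ says that the functions $t\mapsto(t-s)c_s(t)$ are operator Lipschitz uniformly in $s$.

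**Theorem 1 (the optimal class).** *For $n\ge2$ and $f\in C_b^{n-1}$, the following are equivalent.*

*(a) $R_n(f,a,b)\in S^1$ for all self-adjoint $a$ on $\ell^2$ and all self-adjoint $b\in S^n$.*

*(b) $[f]_n<\infty$.*

*(c) $f^{(n-1)}$ is Lipschitz and $\Gamma_n(f)<\infty$.*

*(d) There is $K$ such that $\|R_n(f,a,b)\|_1\le K\|b\|_n^n$ for every $(M,\tau)$ and every pair $(a,b)$.*

*The best $K$, the number $[f]_n$, and $\|f^{(n)}\|_\infty+\Gamma_n(f)$ are comparable, with constants depending only on $n$.*

Call such functions *admissible*.

**Theorem 2 (the trace formula).** *For every pair $(a,b)$ there is a unique $\eta_{a,b}\in L^1(\mathbb R)$ such that (1) holds for all admissible $f$. It satisfies $\|\eta_{a,b}\|_1\le C_n\|b\|_n^n$.*

**Theorem 3 (weak type).** *If $f\in C^n$ has bounded $n$-th derivative, then*

$$\|T^{a_0,\dots,a_n}_{f^{[n]}}(x_1,\dots,x_n)\|_{1,\infty}\le C_n\|f^{(n)}\|_\infty\prod_j\|x_j\|_n\qquad(x_j\in L_1\cap M).$$

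*If $f\in C_b^{n-1}$ and $f^{(n-1)}$ is Lipschitz, then $\|R_n(f,a,b)\|_{1,\infty}\le C_n\|f^{(n)}\|_\infty\|b\|_n^n$ for every pair.*

This settles Problem 1 of [CSZ] for $C^n$ functions and equal exponents. We do not treat unequal exponents.

**Corollary 4 (sharp smoothness).**

*(i) If $f\in C_b^n$ and $f^{(n)}$ has modulus of continuity $O(1/\log\log(1/h))$ as $h\to0$, then $f$ is admissible.*

*(ii) Let $\omega$ be a concave modulus of continuity with $\limsup_{h\to0}\omega(h)\log\log(1/h)=\infty$. Then there is a non-admissible $f\in C_c^n$ such that $f^{(n)}$ has modulus $O(\omega)$.*

*(iii) There are admissible functions with $f^{[n]}\notin\mathfrak A_n$.*

For comparison, the modulus condition that guarantees membership in $B^n_{\infty1}$ is Dini's condition $\int_0^1\omega(h)\,dh/h<\infty$.

The proof has two main parts. Sections 3 and 4 show that, modulo $L_1$, the $n$-linear integral is a sum of bilinear integrals with symbol $\Phi$ acting on $L_2\times L_2$. Section 6 computes, up to constants, the Schur multiplier norm of $(c_{\max(k,l)})$. Section 5 contains the passage to general operators and the trace formula.

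## 2. Tools

Constants in $\lesssim$ never depend on the algebra or on the operators.

If $a=\sum_{\lambda\in\Lambda}\lambda e_\lambda$ has finite spectrum, then

$$T_\varphi(x_1,\dots,x_d)=\sum\varphi(\lambda_0,\dots,\lambda_d)\,e_{\lambda_0}x_1e_{\lambda_1}\cdots x_de_{\lambda_d}.$$

The general integral of [PSS] is a norm limit of such finite sums. Different operators $a_0,\dots,a_d$ reduce to a single one by passing to $\bigoplus a_j$ and $x_j\otimes e_{j-1,j}$. We use the following results.

**(A)** [PSS, Theorem 5.3] Let $h$ be bounded and continuous, let $P$ be a polynomial, and let $\varphi(\lambda)=\int_{\Sigma_d}P(\sigma)h(\sigma\cdot\lambda)\,d\sigma$, where $\Sigma_d$ is the standard simplex. If $1<p,p_j<\infty$ and $1/p=\sum1/p_j$, then $T_\varphi:\prod L_{p_j}\to L_p$ has norm $\lesssim\|h\|_\infty$. With $h=f^{(n)}$, this covers both $f^{[n]}$ and $\Phi$.

**(B)** If $u^{(k-1)}$ is bounded and $u^{(k)}$ is Lipschitz, then $T_{u^{[k]}}:(L_k)^k\to L_1$ exists and has norm $\lesssim(\|u^{(k-1)}\|_\infty\|u^{(k+1)}\|_\infty)^{1/2}$. Indeed, this quantity dominates the $B^k_{\infty1}$ seminorm, so [Pe06] and [PSS, Lemma 3.5] apply.

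**(C)** [CCGP, Theorems 3.1 and 3.3] Let $f\in C_b^{k+1}$, $A-A'\in L_{p_0}$ and $x_j\in L_{p_j}$, where $1<p_j<\infty$ and $\sum_{j=0}^k1/p_j<1$. Then

$$T^{\dots,A,\dots}_{f^{[k]}}(x_1,\dots,x_k)-T^{\dots,A',\dots}_{f^{[k]}}(x_1,\dots,x_k)=T^{\dots,A,A',\dots}_{f^{[k+1]}}(\dots,A-A',\dots).$$

For $k=0$ the left side is $f(A)-f(A')$. The superscripts $A,A'$ on the right may be interchanged.

**(D)** [PS] For $\epsilon=\pm1$ and $\sigma\in\mathbb R$, put $h^\epsilon_\sigma(u)=1_{\epsilon u>0}|u|^{i\sigma}$. For $1<p<\infty$ and finite spectrum, the multiplier with symbol $h^\epsilon_\sigma(\lambda_0-\lambda_1)$ has norm $\lesssim1+|\sigma|$ on $L_p$. (The case of integer spectrum gives the general case by dilation and continuity.)

**(E)** [Cu] Let $\mathcal E_l$ be the trace-preserving expectations onto an increasing sequence of subalgebras $M_l$. Let $0\le y\in L_1$ and $R>0$. There are projections $q_l\in M_l$ with $q_l\mathcal E_l(y)q_l\le1/R$ and $\tau(1-\bigwedge_lq_l)\le R\|y\|_1$.

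**(F)** [PSS, Theorem 1.1] For $b\in L_n\cap M$ there is $\eta_{a,b}\in L^1(\mathbb R)$ satisfying (1) for all $f\in C_c^\infty$.

We also use the standard facts about Schur multipliers. The norm $\|K\|_{\mathfrak M}$ is the infimum of $\sup_x\|\alpha_x\|\sup_y\|\beta_y\|$ over Hilbert space factorizations $K(x,y)=\langle\alpha_x,\beta_y\rangle$. It bounds $T_K$ on $L_1(M)$. Repeating rows or columns does not change it, and for block diagonal matrices it is the supremum over the blocks. The $N\times N$ triangular truncation has norm comparable to $\log(N+1)$.

## 3. A singular value estimate

In Sections 3 and 4 the spectrum $\Lambda$ is finite.

Let $W^\gamma$ be the Banach algebra of functions $\int e^{i\xi\cdot\lambda}d\nu(\xi)$, with norm $\int(1+|\xi|)^\gamma d|\nu|$. It contains $C_c^\infty$ and is stable under linear substitutions. Let $\Delta$ be the diagonal $\lambda_0=\dots=\lambda_d$. Call a bounded function $\varphi$ on $\mathbb R^{d+1}$ *regular* if, for every $\chi\in C_c^\infty(\mathbb R^{d+1}\setminus\Delta)$,

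$$\sup_{s\in\mathbb R,\ \rho>0}\|\chi(\lambda)\,\varphi(s+\rho\lambda_0,\dots,s+\rho\lambda_d)\|_{W^{1/8}}<\infty.$$

The constants in the next lemma depend only on $d$, on $\|\varphi\|_\infty$, and on these suprema.

**Lemma 5.** *Let $\varphi$ be regular, let $\|x_j\|_2^2\le t$ for all $j$, and put $T=T_\varphi(x_1,\dots,x_d)$.*

*(a) Suppose that $\varphi=0$ whenever $\lambda_1=\dots=\lambda_{d-1}$. Suppose also that $\|x_j\|_\infty\le1$ for all $j\ne1$, or for all $j\ne d$. Then $\mu(u;T)\lesssim(t/u)^{33/32}$ for $u\ge4t$.*

*(b) If $d=2$, then $\|T\|_{1,\infty}\lesssim t$, without the hypotheses of (a).*

The proof uses Cuculescu's projections for dyadic block filtrations. These are also the tool in Tian's recent weak type theorem for linear Schur multipliers [Ti]. The point of (a) is that the exponent exceeds 1.

*Proof.* In (a), by taking adjoints, we may assume the first alternative. In (b), the restriction of $\varphi$ to $\Delta$ contributes an operator of $L_1$ norm at most $\|\varphi\|_\infty t$, so we may assume $\varphi=0$ on $\Delta$.

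**Step 1: decomposition of the symbol.** Choose $\psi\in C_c^\infty(1/2,2)$ with $\sum_k\psi(2^{-k}u)=1$ for $u>0$. Put

$$\varphi_k=\varphi\cdot\psi\big(2^{-k}|(\lambda_j-\lambda_0)_j|\big).$$

We keep only the finitely many $k$ for which $\varphi_k$ is nonzero on $\Lambda^{d+1}$.

Let $\mathcal D_l$ be the partition of $\mathbb R$ into dyadic cells of length $2^l$, all translated by a number $\vartheta$ to be chosen later. Let $[\lambda]_l$ be obtained by rounding each coordinate to the left endpoint of its cell. Let $\|\cdot\|_\otimes$ be the projective tensor norm on $\ell^\infty(\Lambda)^{\otimes(d+1)}$. We claim that, uniformly in $\vartheta$,

$$\|\varphi_k\|_\otimes\lesssim1,\qquad\|\varphi_k-\varphi_k([\,\cdot\,]_{k-r})\|_\otimes\lesssim2^{-r/8}\quad(r\ge0).\tag{2}$$

Split $\varphi_k$ by a smooth partition of unity $\zeta(2^{-k}\lambda_0-\nu)$, $\nu\in\mathbb Z$. After rescaling, the pieces are bounded in $W^{1/8}$. Rounding at scale $2^{-r}$ changes $e^{i\xi\cdot\lambda}$ by $O(\min(1,2^{-r}|\xi|))$ in $\|\cdot\|_\otimes$. Thus (2) holds for each piece.

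The pieces and their roundings are supported in cubes $I_\nu^{d+1}$, and the intervals $I_\nu$ split into boundedly many disjoint families. For a disjoint family, the norm of a sum is at most the largest norm of a summand. By convexity it suffices to check this for elementary tensors. Their sum is then one elementary tensor times the indicator that all variables lie in the same $I_\nu$. This indicator has norm at most 1, by averaging over random signs. This proves (2).

Fix a large $r_0=r_0(d)$. Put $\delta_{k,r_0}=\varphi_k([\,\cdot\,]_{k-r_0})$ and, for $r>r_0$,

$$\delta_{k,r}=\varphi_k([\,\cdot\,]_{k-r})-\varphi_k([\,\cdot\,]_{k-r+1}).$$

Then $\varphi=\sum_{k}\sum_{r\ge r_0}\delta_{k,r}$ on $\Lambda^{d+1}$. From now on we write $l=k-r$. The pieces have three properties.

1. $\|\delta_{k,r}\|_\otimes\lesssim2^{-r/8}$. Since $\delta_{k,r}$ depends only on the $\mathcal D_l$-cells of its variables, its tensor factors can be taken constant on those cells.
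2. $\delta_{k,r}$ is supported where $2^k/C_0\le\operatorname{diam}\{\lambda_j\}\le C_02^k$. Here $C_0=C_0(d)$, and we take $2^{r_0}\ge4C_0$.
3. In case (a), $\delta_{k,r}$ vanishes if $\lambda_1,\dots,\lambda_{d-1}$ lie in one cell of $\mathcal D_l$.

**Step 2: choice of the grid and the projections.** Let $y_j^{k,r}$ be the sum of the blocks $e_\lambda x_je_{\lambda'}$ for which $|\lambda-\lambda'|\le C_02^k$ and $\lambda,\lambda'$ lie in different cells of $\mathcal D_l$.

Choose $\vartheta$ uniformly in $[0,2^{K})$, where $K$ exceeds all retained $k$. Two points at distance $h$ are separated by $\mathcal D_l$ with probability $\min(1,2^{-l}h)$. Summing over $k$ gives $\mathbb E\sum_k\|y_j^{k,r}\|_2^2\lesssim rt$. We may therefore fix $\vartheta$ so that

$$\sum_r2^{-r/16}\sum_{k,j}\|y_j^{k,r}\|_2^2\lesssim t.\tag{3}$$

Put $e_I=1_I(a)$ and $\mathcal E_lx=\sum_{I\in\mathcal D_l}e_Ixe_I$. This filtration is increasing, and it is constant for very negative $l$. Given $R>0$, apply (E) to $x_1x_1^*$ and to $x_d^*x_d$. We obtain projections $q_l$ and $q_l'$ whose infima $q,q'$ satisfy $\tau(1-q),\tau(1-q')\le Rt$. By the Kadison–Schwarz inequality,

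$$\|q_l\mathcal E_lx_1\|_\infty\le R^{-1/2},\qquad\|(\mathcal E_lx_d)q_l'\|_\infty\le R^{-1/2}.\tag{4}$$

The projections $q_l,q_l'$ commute with every $e_I$, $I\in\mathcal D_l$. Hence they commute with the tensor factors in property 1.

For $S\subset\{1,\dots,d\}$, let $T^S_{k,r}$ be $T_{\delta_{k,r}}$ evaluated at $x_j-\mathcal E_lx_j$ for $j\in S$ and at $\mathcal E_lx_j$ for $j\notin S$. Then $T=\sum T^S_{k,r}$. By property 2, the empty set contributes nothing, and any argument with $j\in S$ may be replaced by $y_j^{k,r}$. In case (a), property 3 shows that $S$ must contain an *inner* index, meaning one with $1<j<d$.

We have $qTq'=q(U+V)q'$, where

$$U=\sum_{k,r}\sum_{|S|=1}q_lT^S_{k,r}q_l',\qquad V=\sum_{k,r}\sum_{|S|\ge2}q_lT^S_{k,r}q_l'.$$

**Step 3: the estimate of $U$.** If $S=\{j\}$, then $\lambda_0,\dots,\lambda_{j-1}$ lie in one cell $I$ and $\lambda_j,\dots,\lambda_d$ lie in one cell $J$. By property 2, $\operatorname{dist}(I,J)$ is comparable to $2^k$. Multiplication by $q_l,q_l'$ preserves these blocks. Hence, for fixed $r$, each block $e_\lambda(\cdot)e_{\lambda'}$ receives contributions from $O(1)$ values of $k$.

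In case (a), $j$ is inner, so both bounds in (4) apply and

$$\|q_lT_{k,r}^{\{j\}}q_l'\|_2\lesssim2^{-r/8}R^{-1}\|y_j^{k,r}\|_2.$$

In case (b), one of the bounds applies, and we get $R^{-1/2}$ in place of $R^{-1}$. Almost orthogonality in $k$, followed by (3), gives

$$\|U\|_2\lesssim R^{-1}t^{1/2}\ \text{ in (a)},\qquad\|U\|_2\lesssim R^{-1/2}t^{1/2}\ \text{ in (b)}.$$

**Step 4: the estimate of $V$.** In case (b), Hölder's inequality and (3) give $\|V\|_1\lesssim t$.

Consider case (a), with $R\ge1$. If $1\notin S$, we estimate two arguments from $S$ in $L_2$ and the others in $L_\infty$. By (4) we gain a factor $R^{-1/2}$ on the left.

If $1\in S$, we estimate the first argument and one inner argument from $S$ in $L_2$. The last argument has operator norm at most 2. By property 2, it can alternatively be replaced by a sum of $O(2^r)$ block diagonals

$$D_h=\sum_{J\in\mathcal D_l}e_{J+h2^l}\,x_d\,e_J.$$

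Each satisfies $D_h^*D_h\le\mathcal E_l(x_d^*x_d)$, so $\|D_hq_l'\|_\infty\le R^{-1/2}$. We therefore gain a factor $\min(1,2^rR^{-1/2})\le2^{r/16}R^{-1/32}$.

In both situations,

$$\|q_lT^S_{k,r}q_l'\|_1\lesssim2^{-r/16}R^{-1/32}\sum_j\|y_j^{k,r}\|_2^2.$$

By (3), $\|V\|_1\lesssim R^{-1/32}t$.

Finally, the support of $T-qTq'$ has trace at most $2Rt$. Hence

$$\mu(4Rt;T)\le(Rt)^{-1/2}\|U\|_2+(Rt)^{-1}\|V\|_1.$$

This is $O(R^{-33/32})$ for $R\ge1$ in (a), and $O(R^{-1})$ for all $R>0$ in (b). ∎

## 4. Reduction to a bilinear integral

**Lemma 6.** *Suppose $f^{(n-1)}$ is 1-Lipschitz. Every point outside $\Delta$ has a neighbourhood on which $f^{[n]}$ agrees with an element of $W^{3/8}$. The neighbourhood and a bound for the norm can be chosen independently of $f$.*

*Proof.* Subtract the Taylor polynomial of degree $n-1$ at 0, and multiply by a cutoff equal to 1 on a large interval. This gives $h$ with bounded Sobolev norm $\|h\|_{H^n}$ and with $h^{[n]}=f^{[n]}$ near the point. By Cauchy–Schwarz,

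$$\int|\xi|^{n-1}(1+|\xi|)^{3/8}|\hat h(\xi)|\,d\xi\lesssim\|h\|_{H^n}.$$

Thus $h^{[n-1]}(\lambda)=\int_{\Sigma_{n-1}}h^{(n-1)}(\sigma\cdot\lambda)\,d\sigma$ is bounded in $W^{3/8}$. Near a point with $\lambda_i\ne\lambda_j$, the function $h^{[n]}$ is a difference of two such functions divided by $\lambda_i-\lambda_j$. ∎

The hypothesis is invariant under $f\mapsto\rho^{-n}f(s+\rho\,\cdot)$. In particular, when $f\in C^n$, the symbol $\Phi$ is regular.

**Proposition 7.** *Let $f\in C^n$ with $\|f^{(n)}\|_\infty\le1$, and let $x_j\in L_n$. There are $X_\nu,Z_\nu\in L_2$ and $V\in L_1$ such that*

$$T_{f^{[n]}}(x_1,\dots,x_n)=\sum_\nu T_\Phi(X_\nu,Z_\nu)+V,\qquad\sum_\nu\|X_\nu\|_2\|Z_\nu\|_2+\|V\|_1\lesssim\prod_j\|x_j\|_n.$$

*Proof.* For $n=2$ we have $\Phi=f^{[2]}$, so assume $n\ge3$.

**Step 1: an identity for the symbol.** Fix $1\le m\le n-1$. Put

$$s=\lambda_m,\qquad v_j=\lambda_j-s,\qquad v_-=(v_0,\dots,v_{m-1}),\qquad v_+=(v_{m+1},\dots,v_n).$$

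Choose $\theta\in C_c^\infty(-\frac12,\frac12)$ equal to 1 near 0. Define

$$\pi_-=\prod_{0<j<m}\theta(v_j/v_0),\qquad\pi_+=\prod_{m<j<n}\theta(v_j/v_n),$$

$$\kappa_-=(1-\pi_-)\,\theta(v_n/|v_-|),\qquad\kappa_+=(1-\pi_+)\,\theta(v_0/|v_+|).$$

We set $\pi_-=0$ if $v_0=0$ but $v_-\ne0$. We set $\pi_-=1$ and $\kappa_-=0$ if $v_-=0$. The conventions for $\pi_+,\kappa_+$ are symmetric. Then $\pi_\pm$ is smooth where $v_\pm\ne0$.

As a function of $(\lambda_0,\lambda_m,\dots,\lambda_n)$, the symbol $\kappa_+$ is smooth off the diagonal and invariant under translations and dilations. It vanishes when $\lambda_m=\dots=\lambda_{n-1}$. So it satisfies the hypotheses of Lemma 5(a). The same holds for $\kappa_-$ as a function of $(\lambda_0,\dots,\lambda_m,\lambda_n)$.

Write $c_-=c_s(\lambda_0)$, $c_+=c_s(\lambda_n)$ and $\Phi=\Phi(\lambda_0,s,\lambda_n)$, where $c_s(s)=f^{(n)}(s)/n!$. Define $\Psi$ by

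$$f^{[n]}=\Phi\pi_-\pi_++c_-\pi_-(1-\pi_+-\kappa_+)+c_+\pi_+(1-\pi_--\kappa_-)+\Psi.\tag{5}$$

If $\lambda_1=\dots=\lambda_{n-1}$, then $\pi_\pm=1$, $\kappa_\pm=0$ and $f^{[n]}=\Phi$. Hence $\Psi=0$ there.

**Step 2: $\Psi$ is regular.** By affine invariance, it suffices to bound $\Psi$ in $W^{1/8}$ near each point outside $\Delta$, uniformly in $f$.

Suppose first that $v_-\ne0$ and $v_+\ne0$. All the cutoffs are smooth near the point. Moreover, $\pi_-$ vanishes nearby if $v_0=0$, and $\pi_+$ vanishes nearby if $v_n=0$. So Lemma 6 applies to every term that does not vanish.

By symmetry, it remains to consider $v_+=0$, $v_-\ne0$. Near such a point $1-\pi_--\kappa_-=0$. If $v_0=0$, then $\Psi=f^{[n]}$ nearby. If $v_0\ne0$, then $\kappa_+=0$ nearby and

$$\Psi=f^{[n]}-c_-\pi_--\pi_-\pi_+\big(\Phi(\lambda_0,s,\lambda_n)-\Phi(\lambda_0,s,s)\big).$$

Only the last term needs attention. Put $\pi^{(j)}=\pi_+\psi(2^j|v_+|)$ for $j\ge0$. These are dilates of one $C_c^\infty$ function, and their sum is $\pi_+$ on $0<|v_+|\le1$. For $\xi\in\mathbb R$,

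$$\|(e^{i\xi v_n}-1)\pi^{(j)}\|_{W^{1/8}}\lesssim\begin{cases}2^{j/8}(1+|\xi|)^{1/8},&2^j\le|\xi|,\\2^{j/8}\,2^{-j}|\xi|,&2^j>|\xi|.\end{cases}$$

The first bound is the algebra inequality, and the second follows by rescaling. The sum over $j$ is $O((1+|\xi|)^{1/4})$. Consequently

$$\pi_+\,e^{i(\xi_0\lambda_0+\xi_1s)}\big(e^{i\xi_2\lambda_n}-e^{i\xi_2s}\big)$$

has local $W^{1/8}$ norm $O((1+|(\xi_0,\xi_1,\xi_2)|)^{3/8})$. Integrating against the local $W^{3/8}$ representation of $\Phi$ from Lemma 6 proves regularity.

**Step 3: $L_p$ bounds for $\pi_\pm$.** There is a Schwartz function $g$ with $\theta(1-u)=\int g(\sigma)u^{i\sigma}d\sigma$ for $u>0$. Since $v_j/v_0=1-(\lambda_0-\lambda_j)/(\lambda_0-\lambda_m)$,

$$\pi_-=1_{v_-=0}+\sum_{\epsilon=\pm1}\int h^\epsilon_{-\sum\sigma_j}(\lambda_0-\lambda_m)\prod_{0<j<m}g(\sigma_j)\,h^\epsilon_{\sigma_j}(\lambda_0-\lambda_j)\,d\sigma_j.$$

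This use of imaginary powers follows [PS, PSS]. The first term acts as a product of pinchings. A symbol $\prod_jk_j(\lambda_0,\lambda_j)$ acts as $T_{k_m}(\cdots T_{k_2}(T_{k_1}(x_1)x_2)\cdots x_m)$. So (D) gives

$$\|T_{\pi_-}(x_1,\dots,x_m)\|_p\lesssim\prod_{j\le m}\|x_j\|_{p_j}\qquad\Big(1<p,p_j<\infty,\ \tfrac1p=\sum\tfrac1{p_j}\Big).\tag{6}$$

The same holds for $\pi_+$.

**Step 4: bounded inputs.** Suppose $\|x_j\|_\infty\le1$ and $\|x_j\|_1\le t_j$, so that $\|x_j\|_p\le t_j^{1/p}$. Put $t=\max t_j$, $t_*=\min t_j$ and $Q=t/t_*$.

Choose $m<m'$ so that $t_m,t_{m'}$ are the two smallest of the $t_j$, and use this $m$ in (5). Put

$$X=T_{\pi_-}(x_1,\dots,x_m),\qquad Z=T_{\pi_+}(x_{m+1},\dots,x_n).$$

Define $\tilde X,\tilde Z$ in the same way with the symbols $c_-\pi_-$ and $c_+\pi_+$. Bounded two-variable symbols act boundedly on $L_2$. So for small $\varepsilon>0$, (6) gives

$$\|X\|_2,\ \|\tilde X\|_2,\ \|x_1\cdots x_m\|_2\ \lesssim\ t_m^{1/2-\varepsilon}t^\varepsilon.\tag{7}$$

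The analogous bounds hold for $Z$, $\tilde Z$ and $x_{m+1}\cdots x_n$, with $t_{m'}$ in place of $t_m$.

By (5), $V:=T_{f^{[n]}}(x_1,\dots,x_n)-T_\Phi(X,Z)$ equals $V_1+V_2$, where

$$V_1=\tilde X(x_{m+1}\cdots x_n-Z)+(x_1\cdots x_m-X)\tilde Z,$$

$$V_2=T_\Psi(x_1,\dots,x_n)-T_{\kappa_+}(\tilde X,x_{m+1},\dots,x_n)-T_{\kappa_-}(x_1,\dots,x_m,\tilde Z).$$

By (7), $\|V_1\|_1\lesssim Q^{2\varepsilon}(t_mt_{m'})^{1/2}$. Lemma 5(a) applies to each term of $V_2$ and gives $\mu(u;V_2)\lesssim(t/u)^{33/32}$ for $u\ge12t$. Taking $R=24Q^{32}$, we obtain

$$\int_{Rt}^\infty\mu(u;V)\,du\lesssim\|V_1\|_1+R^{-1/32}t\le\|V_1\|_1+t_*.$$

For the rest of the integral, apply (A) and (6) to the definition of $V$, with $1/p=1-\varepsilon$. This gives $\|V\|_p\lesssim t_*^{1-2\varepsilon}t^\varepsilon$, and hence

$$\int_0^{Rt}\mu(u;V)\,du\le(Rt)^\varepsilon\|V\|_p\lesssim Q^{34\varepsilon}t_*.$$

Thus $\|V\|_1+\|X\|_2\|Z\|_2\lesssim Q^{34\varepsilon}(t_mt_{m'})^{1/2}$.

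Let $y_1\le\dots\le y_n$ be the ordered logarithms of the $t_j$. Since $n\ge3$,

$$\frac1n\sum_jy_j-\frac{y_1+y_2}2\ge\Big(\frac12-\frac1n\Big)(y_2-y_1)+\frac{y_n-y_2}n\ge\frac{y_n-y_1}{2n}.$$

Choosing $34\varepsilon=1/(4n)$, we conclude that

$$\|V\|_1+\|X\|_2\|Z\|_2\lesssim Q^{-1/(4n)}\prod_jt_j^{1/n}.\tag{8}$$

**Step 5: summation.** Split each $x_j\in L_n$ by the spectral projections of $|x_j|$ for the intervals $(\mu(2^i;x_j),\mu(2^{i-1};x_j)]$, $i\in\mathbb Z$. This gives

$$x_j=\sum_i\alpha_{j,i}2^{-i/n}x_j^{(i)},\qquad\|x_j^{(i)}\|_\infty\le1,\quad\|x_j^{(i)}\|_1\le2^i,$$

where $\alpha_{j,i}=2^{i/n}\mu(2^{i-1};x_j)$ satisfies $\|\alpha_j\|_{\ell^n}\lesssim\|x_j\|_n$. Apply (8) to each tuple $\nu=(i_1,\dots,i_n)$. The total is at most a constant times

$$\sum_\nu2^{-(\max_j i_j-\min_j i_j)/(4n)}\prod_j\alpha_{j,i_j}\lesssim\prod_j\|\alpha_j\|_{\ell^n}.$$

For the last inequality, fix the differences $i_j-i_1$, apply Hölder's inequality in $i_1$, and then sum over the differences. ∎

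**Corollary 8.** *Let $f\in C^n$ have bounded $n$-th derivative, and put $T=T_{f^{[n]}}(x_1,\dots,x_n)$. Then*

$$\|T\|_1\lesssim[f]_n\prod_j\|x_j\|_n,\qquad\|T\|_{1,\infty}\lesssim\|f^{(n)}\|_\infty\prod_j\|x_j\|_n.$$

*Proof.* By continuity, $[f]_n$ bounds the multiplier $\Phi(\cdot,s,\cdot)$ on all of $\mathbb R^2$. In particular,

$$\|f^{(n)}\|_\infty\le n!\,[f]_n.\tag{9}$$

As in [CLPST], we write $T_\Phi(X,Z)=\sum_sT_{\Phi(\cdot,s,\cdot)}(Xe_sZ)$. This gives

$$\|T_\Phi(X,Z)\|_1\le[f]_n\sum_s\|Xe_s\|_2\|e_sZ\|_2\le[f]_n\|X\|_2\|Z\|_2.$$

The first estimate now follows from Proposition 7.

For the second, rescale so that $\|X_\nu\|_2=\|Z_\nu\|_2$. Apply Lemma 5(b), in $M\bar\otimes B(\ell^2)$, to the row $(X_\nu)$ and the column $(Z_\nu)$. This bounds the whole sum $\sum_\nu T_\Phi(X_\nu,Z_\nu)$ in $L_{1,\infty}$. ∎

## 5. Taylor remainders and the trace formula

Both $\|\cdot\|_1$ and $\|\cdot\|_{1,\infty}$ are lower semicontinuous under convergence in measure. Corollary 8 therefore holds for arbitrary $a_0,\dots,a_n$ whenever the defining sums converge. By (A), this proves the first part of Theorem 3.

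Call $f$ *smooth* if $f\in C_b^k$ for all $k$. For smooth $f$, (B) shows that Corollary 8 holds for all $x_j\in L_n$. By (A), (B) and density in the $x_j$, formula (C) then also holds when $k=n-1$ and all $p_j=n$.

Let $f_\varepsilon$ be the convolution of $f$ with a standard nonnegative mollifier. If $f\in C_b^{n-1}$, then $f_\varepsilon$ is smooth, and $[f_\varepsilon]_n\le[f]_n$ by translation invariance. Applying (9) to $f_\varepsilon$ shows that **condition (b) implies that $f^{(n-1)}$ is Lipschitz, and (9) holds for $f$.**

For $f\in C_b^{n-1}$, repeated use of (C) gives

$$R_n(f,a,b)=T^{a+b,a,\dots,a}_{f^{[n-1]}}(b,\dots,b)-T^{a,\dots,a}_{f^{[n-1]}}(b,\dots,b).\tag{10}$$

If $f^{(n-1)}$ is Lipschitz, then $f_\varepsilon^{(n-1)}\to f^{(n-1)}$ uniformly. So (A) gives

$$R_n(f_\varepsilon,a,b)\to R_n(f,a,b)\quad\text{in }L_{n/(n-1)}.\tag{11}$$

### Proof of (b)⇒(d) and of the rest of Theorem 3

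Let $f$ be smooth, and let $(a,b)$, $(a,b')$ be pairs. Put $A=a+b$, $A'=a+b'$ and $h=b-b'$. We claim that

$$R_n(f,a,b)-R_n(f,a,b')=T_{f^{[n]}}^{A,a,\dots,a,A'}(b,\dots,b,h)+\sum_{i=0}^{n-2}T_{f^{[n]}}^{a,\dots,a,A'}(\underbrace{b,\dots,b}_i,h,b',\dots,b').\tag{12}$$

Start from $f(A)-f(A')=T^{A,A'}_{f^{[1]}}(h)$. Use (C) repeatedly to replace first $A$, and then $A'$, by $a$, stopping at order $n$. The terms of order $n$ are those in (12). The terms of order $k<n$ telescope to $T_{f^{[k]}}^{a,\dots,a}(b,\dots,b)-T_{f^{[k]}}^{a,\dots,a}(b',\dots,b')$. This proves (12).

Corollary 8 now yields

$$\|R_n(f,a,b)-R_n(f,a,b')\|_1\lesssim[f]_n\,\|b-b'\|_n\,(\|b\|_n+\|b'\|_n)^{n-1}.\tag{13}$$

By (11), this extends to every $f$ satisfying (b). Taking $b'=0$ gives (d). The same argument with $b'=0$ and the weak estimate completes Theorem 3. ∎

### Proof of (d)⇒(a)⇒(b)

The first implication is trivial. Assume (a). There are $K,\delta>0$ such that

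$$\|R_n(f,a,b)\|_1\le K\|b\|_n^n\quad\text{for all Hermitian matrices with }\|b\|_n\le\delta.\tag{14}$$

Otherwise choose matrices with $0<\|b_j\|_n^n\le2^{-j}$ and $\|R_n(f,a_j,b_j)\|_1\ge2^j\|b_j\|_n^n$. Take $N_j$ copies of the $j$-th pair, where $2^{-j}\le N_j\|b_j\|_n^n\le2^{1-j}$. The direct sum of all these copies contradicts (a).

Translating $a$ and averaging shows that (14) also holds for $f_\varepsilon$. Replacing $b$ by $tb$ and letting $t\to0$ gives

$$\|T^{a,\dots,a}_{f_\varepsilon^{[n]}}(b,\dots,b)\|_1\le K\|b\|_n^n.$$

Fix $s$, a finite set $F\subset\mathbb R\setminus\{s\}$, and unit vectors $u,w\in\mathbb C^F$. On $\mathbb C^F\oplus\mathbb C^{n-1}\oplus\mathbb C^F$, let $a=\operatorname{diag}F\oplus sI\oplus\operatorname{diag}F$. Let $\xi_0=u$ lie in the first summand and $\xi_n=w$ in the last. Let $\xi_1,\dots,\xi_{n-1}$ be the standard basis of the middle summand. Put

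$$b=\sum_{j=1}^n(\xi_{j-1}\xi_j^*+\xi_j\xi_{j-1}^*),\qquad\text{so that}\quad\|b\|_n^n\le2^n(n+1).$$

There is only one path of length $n$ from $\xi_0$ to $\xi_n$. So the upper right corner of the integral is the matrix $\big(u_xf_\varepsilon^{[n]}(x,s,\dots,s,y)\bar w_y\big)_{x,y\in F}$. Letting $\varepsilon\to0$ and taking suprema gives $[f]_n\le2^n(n+1)K$. ∎

### Proof of Theorem 2

The set $\{f^{(n)}:f\in C_c^\infty\}$ is dense in $C_0(\mathbb R)$, because a finite measure annihilating it is a polynomial and hence zero. This gives uniqueness.

**Step 1: $b\in L_1\cap M$.** Take $\eta_{a,b}$ from (F). First let $f$ be smooth. Choose $\chi\in C_c^\infty$ equal to 1 on $[-2,2]$, and put $u_L=f\cdot(1-\chi(\cdot/L))$ for $L\ge1$. Since $f$ grows at most linearly, each derivative of $u_L$ of positive order is bounded uniformly in $L$.

By (12), $R_n(u_L,a,b)=T^{a+b,a,\dots,a}_{u_L^{[n]}}(b,\dots,b)$. This integral vanishes if each $b$ is compressed by the spectral projections, for $[-L,L]$, of its two neighbouring operators. These compressions converge to $b$ in $L_n$. So (B) gives $\|R_n(u_L,a,b)\|_1\to0$. Also $\int u_L^{(n)}\eta_{a,b}\to0$. Since (1) holds for $f-u_L\in C_c^\infty$, it holds for $f$.

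Now let $f$ be admissible. Then $\|(f-f_\varepsilon)^{(n-2)}\|_\infty\to0$ and $\|(f-f_\varepsilon)^{(n)}\|_\infty\le2\|f^{(n)}\|_\infty$. Since $b\in L_{n-1}$, formula (10) and (B) with $k=n-1$ give $\|R_n(f-f_\varepsilon,a,b)\|_1\to0$. Moreover, $f_\varepsilon^{(n)}\to f^{(n)}$ boundedly almost everywhere. So (1) holds for $f$.

**Step 2: dependence of $\eta_{a,b}$ on $b$.** Let $f\in C_c^\infty$. By Duhamel's formula (see [ACDS]), $G(b)=\tau(f(a+b)-f(a))$ is a smooth function on the self-adjoint part of $L_1\cap M$, and $DG(b)h=\tau(f'(a+b)h)$. The $n$-th Taylor remainder of $G$ at 0 is $\tau(R_n(f,a,b))$. The derivative of this remainder in the direction $h$ is the $(n-1)$-st Taylor remainder of $b\mapsto DG(b)h$. By (C), it equals

$$\tau\big(T^{a+b,a,\dots,a}_{(f')^{[n-1]}}(b,\dots,b)\,h\big).$$

By (A), this is $O(\|f^{(n)}\|_\infty\|b\|_n^{n-1}\|h\|_n)$. Integrating along a segment and taking the supremum over $f$ gives

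$$\|\eta_{a,b}-\eta_{a,b'}\|_1\lesssim\|b-b'\|_n(\|b\|_n+\|b'\|_n)^{n-1}.\tag{15}$$

**Step 3: $b\in L_n$.** Put $b_N=b\,1_{[1/N,N]}(|b|)\in L_1\cap M$. By (15), the functions $\eta_{a,b_N}$ converge in $L^1$ to a function $\eta_{a,b}$ of norm $O(\|b\|_n^n)$. For admissible $f$, (13) gives $R_n(f,a,b_N)\to R_n(f,a,b)$ in $L_1$. Thus (1) passes to the limit. ∎

## 6. The explicit condition

Kernels of the form $c(\max(x,y))$ were studied by Aleksandrov, Janson, Peller and Rochberg [AJPR]. The Gram determinants used below also govern the trace class criterion for canonical systems of Langer, Reiffenstein and Woracek [LRW]. Our argument is self-contained.

**Proposition 9.** *For a real sequence $c=(c_1,\dots,c_N)$, put*

$$K_{kl}=\operatorname{sgn}(l-k)(c_l-c_k)=2c_{\max(k,l)}-c_k-c_l.$$

*Then $\|K\|_{\mathfrak M}$ and $\Gamma(c)$ are comparable, with absolute constants.*

*Proof.* Write $p_z(c)=|c-z|^2/\operatorname{Im}z$. The *cost* of a scheme at $k$ is $\sum_j2^jp_{z_j(k)}(c_k)$.

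**Upper bound for $\|K\|_{\mathfrak M}$.** Fix a scheme of finite cost. Let $\mathcal Q_j$ be the common refinement of the partitions for $z_0,\dots,z_j$. It has at most $2^{2^j+1}$ cells, and $\mathcal Q_0$ is trivial.

On a cell $I\in\mathcal Q_j$, write $z_j=x+iy$ and put $\xi_k=(y^{1/2},(c_k-x)y^{-1/2})$. For $k,l\in I$,

$$c_l-c_k=\det(\xi_k,\xi_l),\qquad|\xi_k|^2=p_{z_j(k)}(c_k).$$

In particular, $K_{kl}=0$ if no $\mathcal Q_j$ separates $k$ and $l$.

Consider the part of $K$ on the pairs in $I$ that are separated by $\mathcal Q_{j+1}$. It is the entrywise product of $\det(\xi_k,\xi_l)$ and the sign matrix of the ordered cells of $\mathcal Q_{j+1}$. The sign matrix has multiplier norm $O(2^j)$. So this part has a factorization $\langle\alpha_k,\beta_l\rangle$ with $\|\alpha_k\|^2,\|\beta_k\|^2\lesssim2^jp_{z_j(k)}(c_k)$. Taking the orthogonal sum over $j$ and $I$ gives $\|K\|_{\mathfrak M}\lesssim\Gamma(c)$.

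**Lower bound, Step 1: a determinant inequality.** Fix a probability vector $w$ with positive entries. The matrix $K^w=(\sqrt{w_k}K_{kl}\sqrt{w_l})$ satisfies $\|K^w\|_1\le\|K\|_{\mathfrak M}$. Let $g_L$ be the geometric mean of its first $L$ singular values, extended by zeros. By Carleman's inequality,

$$\sum_Lg_L\le e\|K\|_{\mathfrak M}.\tag{16}$$

For an interval $I$, let $H_I$ be the matrix with rows $\sqrt{w_k}(1,c_k)$, $k\in I$, and put $\nu(I)=(\det H_I^*H_I)^{1/2}$. Direct computation gives

$$\nu(I)^2=\frac12\sum_{k,l\in I}w_kw_l(c_k-c_l)^2,\qquad\inf_z\sum_{k\in I}w_kp_z(c_k)=2\nu(I).\tag{17}$$

Take disjoint intervals $I_1<\dots<I_{2L}$ with $\nu(I_i)>0$. Write the polar decompositions $H_{I_i}=U_iG_i$, so that $\det G_i=\nu(I_i)$. Compress $K^w$ by the odd-numbered $U_i$ on the left and by the even-numbered $U_i$ on the right. The resulting $2L\times2L$ matrix has blocks

$$S_{pq}\,G_{2p-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}G_{2q},\qquad S_{pq}=\begin{cases}1,&q\ge p,\\-1,&q<p.\end{cases}$$

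Adding the first row of $S$ to the others shows that $\det S=2^{L-1}$. So the compression has determinant $4^{L-1}\prod_i\nu(I_i)$. This determinant is at most $g_{2L}^{2L}$. Therefore

$$\min_i\nu(I_i)\le g_{2L}.\tag{18}$$

**Step 2: good partitions for fixed $w$.** Let $\sigma_m$ be the minimum of $\sum_I\nu(I)$ over partitions into at most $2^m$ intervals. By (17), $\sigma_1\le\sigma_0\le\|K^w\|_2$.

For $m\ge2$, put $L=2^{m-1}$. Scan from left to right, and close an interval as soon as its value of $\nu$ exceeds $g_L$. Since $L$ is even, (18) shows that fewer than $L$ intervals are closed. Split off the last point of each closed interval. Singletons have $\nu=0$, so this gives $\sigma_m\le Lg_L$.

Both $g_L$ and $\sigma_m$ are nonincreasing. Hence (16) gives

$$\sum_j2^j\sigma_{2^j-1}\le2\sum_m\sigma_m\lesssim\|K\|_{\mathfrak M}.$$

Call a scheme *economical* if $z_j$ uses at most $2^{2^j-1}$ intervals. By (17), the infimum of the $w$-average cost over economical schemes is $O(\|K\|_{\mathfrak M})$. The same is true for every probability vector $w$, among schemes of finite cost: apply the result to the mean of $w$ and the uniform vector.

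**Step 3: removing the weights.** Fix $\varepsilon>0$. Apply the separation theorem to the convex hull of the cost vectors in $\mathbb R^N$. It gives a random economical scheme, taking finitely many values, whose expected cost at every $k$ is at most $C\|K\|_{\mathfrak M}+\varepsilon$.

Fix $j$. The expected number of jumps of $z_j$ is at most $2^{2^j-1}-1$. Cut $\{1,\dots,N\}$ greedily into intervals, each containing at most $1/2$ expected jumps. Each cut uses up more than $1/2$, so there are fewer than $2^{2^j}$ intervals. On each of them, $z_j$ is constant with probability at least $1/2$.

The functions $p_z(c)$ are exactly the positive definite quadratic forms of determinant 1, evaluated at $(1,c)$. An average of such forms has determinant at least 1, so it dominates a single $p_{z'}$. Condition on the event that $z_j$ is constant on the given interval. We obtain $z'$ with $p_{z'}(c_k)\le2\,\mathbb E\,p_{z_j(k)}(c_k)$ throughout that interval.

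These choices define a deterministic scheme of cost at most $2(C\|K\|_{\mathfrak M}+\varepsilon)$. ∎

### Proof of (b)⇔(c)

Under either condition, $L=\|f^{(n)}\|_\infty$ is finite. Translate so that $s=0$, and write $c=c_0$. Then $|c|\le L$ and

$$\Phi(x,0,y)=\frac{xc(x)-yc(y)}{x-y}.$$

Let $k(x)=\lfloor\log_2|x|\rfloor$, and call $\{x:k(x)=k\}$ the $k$-th shell. Put

$$D(x,y)=c(x)1_{k(x)>k(y)}+c(y)1_{k(y)>k(x)}.$$

We first show that

$$\|\Phi(\cdot,0,\cdot)-D\|_{\mathfrak M}\lesssim L.\tag{19}$$

Consider the block $k(x)=k$, $k(y)=l$. If $|k-l|\le1$, its norm is $O(L)$ by Lemma 6 and dilation. If $k-l\ge2$, then

$$\Phi(x,0,y)-D(x,y)=(c(x)-c(y))\sum_{i\ge1}(y/x)^i,$$

which has norm $O(2^{l-k}L)$. The case $l-k\ge2$ is symmetric. For fixed $k-l$ the blocks form a block diagonal matrix. Summing over $k-l$ proves (19).

A *sample* is a choice of one point $t_k$ in each shell. On a sample, $D$ is the matrix $(c(t_{\max(k,l)}))$ with its diagonal removed. Let $B$ be the supremum of the multiplier norms of these restrictions. By Proposition 9, $B+L$ is comparable to $L+\sup\Gamma((c(t_k))_{|k|\le N})$. Clearly $B\le\|D\|_{\mathfrak M}$. It remains to prove $\|D\|_{\mathfrak M}\lesssim B$.

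Choose $t_k$ so that $\beta_k=c(t_k)-c(2^k)$ satisfies $|c(x)-c(2^k)|\le2|\beta_k|$ on the $k$-th shell. With $k=k(x)$ and $l=k(y)$, we can write

$$D(x,y)=D(2^k,2^l)+\gamma(x)\beta_k1_{k>l}+\gamma(y)\beta_l1_{l>k},\qquad|\gamma|\le2.$$

So it suffices to bound the multiplier $(\beta_k1_{k>l})$.

Compare the sample $(2^k)$ with the sample that uses $t_k$ for even $k$ and $2^k$ for odd $k$. On even rows and odd columns, the difference of the two restrictions of $D$ is $\beta_k1_{k>l}$. This submatrix therefore has norm at most $2B$. On even rows, an even column $l$ repeats column $l+1$. Odd rows are treated in the same way. Hence $\|(\beta_k1_{k>l})\|_{\mathfrak M}\le4B$.

Taking the supremum over $s$ and using (9), we find that $[f]_n$ is comparable to $L+\Gamma_n(f)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 4

**(i)** Let $c_k=c_s(t_k)$ be a sample. For $k<0$, the hypothesis gives $c_k=f^{(n)}(s)/n!+O(1/\log(2+|k|))$. For $k\ge0$, boundedness of $f^{(n-1)}$ gives $c_k=O(2^{-k})$.

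On any interval one can choose $z$ so that $p_z(c_k)$ is at most twice the oscillation of $c$ on that interval, up to an arbitrarily small error. For $j\le2$, use the trivial partition. For $j\ge3$, use singletons for $|k|<2^{2^{j-1}}$, and cut the two remaining rays at $|k|=2^{2^i}$ for $j\le i\le2j$. This uses fewer than $2^{2^j}$ intervals.

Suppose $2^{2^i}\le|k|<2^{2^{i+1}}$. The oscillation on the level-$j$ cell containing $k$ is zero for $j\ge\max(3,i+2)$, and is $O(2^{-i}+4^{-j})$ otherwise. For $|k|\le1$ it is zero when $j\ge3$. After multiplication by $2^j$, the sum over $j$ is bounded uniformly. Hence $\Gamma_n(f)<\infty$.

**(ii)** Choose $\chi\in C_c^\infty(1/2,2)$ with $\chi(1)=1$, and put

$$f(t)=\sum_{k\ge1}\omega(4^{-k})\,4^{-kn}\chi(4^kt).$$

The summands have disjoint supports, and $f\in C_c^n$. By concavity, $\omega(4^{-k})\min(1,4^kh)\le\omega(h)$. So $f^{(n)}$ has modulus $O(\omega)$.

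At $s=0$ we have $D(4^{-k},2\cdot4^{-l})=\omega(4^{-k})1_{l>k}$. Therefore $\|D\|_{\mathfrak M}\gtrsim\omega(4^{-N})\log N$ for every $N$, and the right side is unbounded. By (19), $[f]_n=\infty$.

**(iii)** Suppose $f^{[n]}\in\mathfrak A_n$. Then

$$(f^{(n-1)})^{[1]}(x,y)=(n-1)!\sum_{k=1}^nf^{[n]}(\underbrace{x,\dots,x}_k,y,\dots,y)$$

is a Schur multiplier, so $f^{(n-1)}$ is operator Lipschitz. By Peller's necessary condition [Pe85], it lies locally in $B^1_{11}$. If $f$ is $2\pi$-periodic, this implies $\sum_k|\widehat{f^{(n)}}(2^k)|<\infty$.

Consider the Banach space of $2\pi$-periodic functions $F$ with mean zero and modulus of continuity $O(1/\log\log(1/h))$. Each such $F$ is the $n$-th derivative of a periodic function, which is admissible by (i). If (iii) were false, the uniform boundedness principle would give $\sum_k|\hat F(2^k)|\lesssim\|F\|$ on this space.

The lacunary sum $G_N=\sum_{k=1}^N\cos2^kt$ has $L^1$ norm comparable to $\sqrt N$. Take a de la Vallée-Poussin mean of $\operatorname{sgn}G_N$ and subtract its constant term. This gives uniformly bounded trigonometric polynomials $F_N$ of degree $O(2^N)$ with $\sum_k|\hat F_N(2^k)|\gtrsim\sqrt N$. Bernstein's inequality gives $\|F_N\|=O(\log N)$, a contradiction. ∎
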